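\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[An elementary proof of an ergodic theorem with rate]
{An elementary proof of Cuny's pointwise ergodic theorem with rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cuny's theorem, which derives an almost everywhere
rate for $\sum_{k=1}^nf\circ\theta^k$ from a weighted series condition on the
$L^2$ norms of these sums. It uses an identity for finite sequences, the
Cauchy-Schwarz inequality and Birkhoff's theorem. The weight may be any
positive sequence, and the argument carries over to all Dunford-Schwartz
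operators in $L^p$, $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to pass, by elementary means, from a control of the norms of the
ergodic sums $U_n:=\sum_{k=1}^nf\circ\theta^k$ to a control of their almost
everywhere growth. This step is needed when a Law of the Iterated Logarithm
(LIL) or a quenched Central Limit Theorem is transferred from a martingale to a
stationary process, see \cite{DL2}, \cite{Wu}, \cite{ZW} and \cite{CL}.

The main result of Cuny \cite[Theorem 4.2]{C} is that, for $b$ non decreasing
and slowly varying, and $b^*(n):=\sum_{k=1}^n\frac1{kb(k)}$,
$$
\sum_{n\ge1}\frac{b(n)\|U_n\|_2^2}{n^2}<+\infty
\quad\Longrightarrow\quad
\frac{U_n}{\sqrt{nb^*(n)}}\rightarrow0\quad\mbox{a.e.}
$$
His proof starts from a theorem of Zhao and Woodroofe \cite{ZW}, which builds on
the fractional coboundaries of Derriennic and Lin \cite{DL}. That theorem gives
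the rate when a certain operator power series, attached to $b$, converges at
$f$. The convergence is then obtained from the spectral theorem, a unitary
dilation, and the asymptotics of the series near the point $1$ of the unit disk.
The method of \cite{DL} is carried out in $L^p$ in \cite{CL} and
\cite{C2}, and \cite{C2} also contains optimality results. Another approach,
by dyadic chaining, is used in \cite{Wu} and \cite{C3}. We discuss it in the
last section.

The proof given here needs none of these tools. We write $U_n$ as an explicit
combination of all the increments $U_k-U_i$, $0\le i<k\le n$. One application of
the Cauchy-Schwarz inequality then gives
$$
|U_n|^2\le4\,b^*(n)\sum_{i=0}^{n-1}G\circ\theta^i,
\qquad\mbox{where}\quad G:=\sum_{d\ge1}\frac{b(d)|U_d|^2}{d^2}.
$$
The hypothesis of the theorem says exactly that $G$ is integrable, so Birkhoff's
theorem applies. Setting aside the first terms of $G$ turns the resulting
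$O$ into $o$.

Two of the ideas are borrowed. Bounding an oscillation by a weighted double
integral of increments is the principle of the lemma of Garsia, Rodemich and
Rumsey \cite{GRR}. Concluding with the ergodic theorem, applied to one auxiliary
integrable function, is the scheme of \cite{DL} and \cite{ZW}. The point of this
note is that the first idea provides that function directly from the hypothesis.

The identity is proved in section 2, and the theorem in section 3. Lemma
\ref{lem} and the proof of Theorem \ref{main} form the whole argument. Section 4
treats Dunford-Schwartz operators, section 5 recalls how limit theorems follow,
and section 6 compares conditions and methods. Results of \cite{C} are numbered
as in its 2009 arXiv version.

\section{An identity for finite sequences}

For $k\ge1$, write $c_k:=\frac1{k(k+1)}$, so that
\begin{equation}\label{tel}
\sum_{k=j}^nc_k=\frac1j-\frac1{n+1}\qquad(1\le j\le n).
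\end{equation}

\begin{lem}\label{lem}
Let $n\ge1$. For $1\le d\le n$ and $0\le i\le n-d$, put
$w_{d,i}:=c_{i+d}+c_{n-i}$. Then, for all complex numbers $u_0,\ldots,u_n$,
\begin{equation}\label{id}
u_n-u_0=\sum_{d=1}^n\sum_{i=0}^{n-d}w_{d,i}\,(u_{i+d}-u_i).
\end{equation}
Moreover,
\begin{equation}\label{w}
0<w_{d,i}\le\frac2{d^2}\qquad\mbox{and}\qquad
\sum_{i=0}^{n-d}w_{d,i}\le\frac2d.
\end{equation}
\end{lem}
\noindent{\bf Proof:}\\
The right hand side of \eqref{id} is
$\sum_{0\le i<k\le n}(c_k+c_{n-i})(u_k-u_i)$. Expand $u_k-u_i$ as
$\sum_{i<j\le k}(u_j-u_{j-1})$. By \eqref{tel}, the total coefficient of
$u_j-u_{j-1}$, for $1\le j\le n$, is
$$
\sum_{i=0}^{j-1}\sum_{k=j}^n(c_k+c_{n-i})
=j\Big(\frac1j-\frac1{n+1}\Big)
+(n+1-j)\Big(\frac1{n+1-j}-\frac1{n+1}\Big)=1.
$$
This proves \eqref{id}. As $i$ runs from $0$ to $n-d$, each of $i+d$ and $n-i$
runs through $\{d,\ldots,n\}$. So \eqref{w} follows from $c_k\le1/k^2$ and
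\eqref{tel}. \hfill$\square$

\medskip

\noindent{\bf Remark:} The weights come from running means. If $\bar u_k$ is the
mean of $u_0,\ldots,u_k$, then $\bar u_k-\bar u_{k-1}=c_k\sum_{i<k}(u_k-u_i)$.
Thus the terms with $c_k$ lead from $u_0$ to $\bar u_n$ and, symmetrically, those
with $c_{n-i}$ lead from $\bar u_n$ to $u_n$. The continuous form of this device
is classical in proofs of fractional Hardy inequalities (see e.g.
\cite[\S1.4.4]{Gr}), and we claim no originality for it.

\section{Rates in the pointwise ergodic theorem}

In this section $\theta$ is a measure preserving transformation of a
$\sigma$-finite measure space $(X,\Sigma,\nu)$. It need not be invertible or
ergodic. For $f\in L^2(\nu)$, write $U_n:=\sum_{k=1}^nf\circ\theta^k$ and
$U_0:=0$.

The only result we quote is Birkhoff's theorem (see \cite[\S1.2]{Kr}): for
every non negative $g\in L^1(\nu)$, the averages
$\frac1n\sum_{i=0}^{n-1}g\circ\theta^i$ converge a.e. to a function $\bar g$,
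and $\int\bar g\,d\nu\le\int g\,d\nu$. Taking the difference of consecutive sums
shows that $g\circ\theta^n=o(n)$ a.e., and hence
\begin{equation}\label{max}
\max_{1\le k\le n}g\circ\theta^k=o(n)\qquad\mbox{$\nu$-a.e.}
\end{equation}

\begin{theo}\label{main}
Let $\{b(n)\}_{n\ge1}$ be any sequence of positive numbers, and
$b^*(n):=\sum_{k=1}^n\frac1{kb(k)}$. If $f\in L^2(\nu)$ satisfies
\begin{equation}\label{hyp}
\sum_{n\ge1}\frac{b(n)\|U_n\|_2^2}{n^2}<+\infty,
\end{equation}
then
$$
\frac{U_n}{\sqrt{nb^*(n)}}\underset{n\rightarrow+\infty}\longrightarrow0
\qquad\mbox{$\nu$-a.e.}
$$
\end{theo}
\noindent{\bf Proof:}\\
Fix an integer $m\ge0$ and put $G_m:=\sum_{d>m}b(d)|U_d|^2/d^2$. By \eqref{hyp},
$G_m$ is integrable. Since $U_{i+d}-U_i=U_d\circ\theta^i$, Lemma \ref{lem} gives
$$
U_n=\sum_{d=1}^n\sum_{i=0}^{n-d}w_{d,i}\,U_d\circ\theta^i.
$$
Each $|U_d\circ\theta^i|$ in this sum is at most
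$d\max_{1\le k\le n}|f\circ\theta^k|$. So, by \eqref{w}, the terms with $d\le m$
contribute at most $2m\max_{1\le k\le n}|f\circ\theta^k|$.

Also by \eqref{w}, $\sum_iw_{d,i}^2\le4/d^3$. So, by Cauchy-Schwarz, the terms
with $d>m$ contribute at most
$$
\Big(\sum_{d=1}^n\frac{d^2}{b(d)}\cdot\frac4{d^3}\Big)^{1/2}
\Big(\sum_{i=0}^{n-1}\sum_{d>m}\frac{b(d)}{d^2}|U_d\circ\theta^i|^2\Big)^{1/2}.
$$
The first factor equals $2\sqrt{b^*(n)}$. Therefore
\begin{equation}\label{key}
|U_n|\le2m\max_{1\le k\le n}|f\circ\theta^k|
+2\Big(b^*(n)\sum_{i=0}^{n-1}G_m\circ\theta^i\Big)^{1/2}.
\end{equation}
Divide by $\sqrt{nb^*(n)}$. The first term then tends to $0$ a.e., by \eqref{max}
for $g=|f|^2$ and because $b^*(n)\ge1/b(1)$. Hence, by Birkhoff's theorem,
$L:=\limsup_n|U_n|/\sqrt{nb^*(n)}$ satisfies $L^2\le4\bar G_m$ a.e., and
$$
\int L^2\,d\nu\le4\int G_m\,d\nu=4\sum_{d>m}\frac{b(d)\|U_d\|_2^2}{d^2}.
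$$
Letting $m\rightarrow+\infty$, we get $L=0$ a.e. \hfill$\square$

\medskip

\noindent{\bf Remarks:}\\
{\bf 1.} For $b$ non decreasing and slowly varying, this is
\cite[Theorem 4.2]{C}. The decreasing weights mentioned after that theorem are
covered as well.\\
{\bf 2.} Take $m=0$ in \eqref{key} and use the maximal ergodic inequality. This
gives, for every $\lambda>0$,
$$
\nu\Big\{\sup_{n\ge1}\frac{|U_n|}{\sqrt{nb^*(n)}}>\lambda\Big\}
\le\frac4{\lambda^2}\sum_{n\ge1}\frac{b(n)\|U_n\|_2^2}{n^2}.
$$

Since $b$ is arbitrary, it may be chosen according to $f$.

\begin{cor}\label{cor1}
Let $f\in L^2(\nu)$ satisfy
\begin{equation}\label{l1}
\sum_{n\ge1}\frac{\|U_n\|_2}{n^{3/2}}<+\infty.
\end{equation}
Then $U_n/\sqrt n\rightarrow0$ a.e., and $\sum_{n\ge1}f\circ\theta^n/\sqrt n$
converges a.e.
\end{cor}
\noindent{\bf Proof:}\\
Define $b$ by $1/b(n):=\|U_n\|_2/\sqrt n+1/n$. By \eqref{l1}, $b^*$ is bounded.
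As $b(n)\|U_n\|_2^2/n^2\le\|U_n\|_2/n^{3/2}$, Theorem \ref{main} gives the first
assertion. Next, \eqref{l1} shows that $\sum_n|U_n|/n^{3/2}$ is in $L^2(\nu)$,
hence finite a.e. The second assertion now follows from
$$
\sum_{k=1}^n\frac{f\circ\theta^k}{\sqrt k}=\frac{U_n}{\sqrt n}
+\sum_{k=1}^{n-1}U_k\Big(\frac1{\sqrt k}-\frac1{\sqrt{k+1}}\Big).
$$
\hfill$\square$

We now recover Theorems 4.3, 4.4 and 4.5 of \cite{C}.

\begin{cor}\label{cor2}
Let $f\in L^2(\nu)$ and $\delta>1$.
\begin{itemize}
\item[(i)] If $\sum_{n\ge3}\log n(\log\log n)^\delta\|U_n\|_2^2/n^2<+\infty$,
then both conclusions of Corollary \ref{cor1} hold.
\item[(ii)] If $\sum_{n\ge3}\log n\,\|U_n\|_2^2/n^2<+\infty$, then
$U_n=o(\sqrt{n\log\log n})$ a.e.
\item[(iii)] If
$\sum_{n\ge3}\|U_n\|_2^2/(n^2\log n(\log\log n)^\delta)<+\infty$, then\\
$U_n=o(\sqrt n\log n(\log\log n)^{\delta/2})$ a.e.
\end{itemize}
\end{cor}
\noindent{\bf Proof:}\\
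In $(i)$, condition \eqref{l1} follows by Cauchy-Schwarz from the convergence of
$\sum_{n\ge3}1/(n\log n(\log\log n)^\delta)$. For the other two, apply Theorem
\ref{main} with $b(1)=b(2)=1$ and the following values for $n\ge3$. In $(ii)$
take $b(n)=\log n$, so that $b^*(n)=O(\log\log n)$. In $(iii)$ take
$b(n)=1/(\log n(\log\log n)^\delta)$, so that
$b^*(n)=O((\log n)^2(\log\log n)^\delta)$. \hfill$\square$

\section{The case of Dunford-Schwartz operators}

Let $T$ be a Dunford-Schwartz operator, that is, a linear contraction of
$L^1(\nu)$ with $\|Th\|_\infty\le\|h\|_\infty$ for $h\in L^1\cap L^\infty$. It
extends to a contraction of $L^p(\nu)$ for each $1<p<\infty$. We use two
standard facts (see \cite[\S VIII.6]{DS} and \cite[\S1.7, \S4.1]{Kr}).
\begin{itemize}
\item[(a)] There is a positive Dunford-Schwartz operator $\tau$, the linear
modulus of $T$, with $|Th|\le\tau|h|$. By Jensen's inequality and iteration,
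$|T^ih|^p\le\tau^i(|h|^p)$ for $h\in L^p(\nu)$ and $i\ge0$.
\item[(b)] For every non negative $g\in L^1(\nu)$, the averages
$\frac1n\sum_{i=0}^{n-1}\tau^ig$ converge a.e. By Fatou's lemma, the limit has
integral at most $\int g\,d\nu$.
\end{itemize}

\begin{theo}\label{DSthm}
Let $1<p<\infty$, $q:=p/(p-1)$, and let $\{b(n)\}_{n\ge1}$ be any sequence of
positive numbers. Let $f\in L^p(\nu)$ and $U_n:=\sum_{k=1}^nT^kf$. If
$\sum_{n\ge1}b(n)\|U_n\|_p^p/n^2<+\infty$, then
$$
\frac{U_n}{n^{1/p}\,b_p^*(n)^{1/q}}\underset{n\rightarrow+\infty}\longrightarrow0
\quad\mbox{$\nu$-a.e.},\qquad\mbox{where}\quad
b_p^*(n):=\sum_{k=1}^n\frac1{k\,b(k)^{q-1}}.
$$
\end{theo}
\noindent{\bf Proof:}\\
Put $G_m:=\sum_{d>m}b(d)|U_d|^p/d^2\in L^1(\nu)$. Apply Lemma \ref{lem} with
$U_0=0$ and $U_{i+d}-U_i=T^iU_d$. As before, the terms with $d\le m$ contribute
at most $2m\max_{1\le k\le n}|T^kf|$. By \eqref{w},
$\sum_iw_{d,i}^q\le2^q/d^{2q-1}$. So, by H\"older's inequality and (a), the other
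terms contribute at most
\begin{gather*}
\Big(\sum_{d=1}^n\Big(\frac{d^2}{b(d)}\Big)^{q-1}\frac{2^q}{d^{2q-1}}\Big)^{1/q}
\Big(\sum_{i=0}^{n-1}\sum_{d>m}\frac{b(d)}{d^2}|T^iU_d|^p\Big)^{1/p}\\
\le2\,b_p^*(n)^{1/q}\Big(\sum_{i=0}^{n-1}\tau^iG_m\Big)^{1/p}.
\end{gather*}
By (a) and (b), $|T^nf|^p\le\tau^n(|f|^p)=o(n)$ a.e., so
$\max_{1\le k\le n}|T^kf|=o(n^{1/p})$ a.e. Moreover $b_p^*(n)\ge b_p^*(1)>0$.
Hence, by (b), $L:=\limsup_n|U_n|/(n^{1/p}b_p^*(n)^{1/q})$ satisfies
$\int L^p\,d\nu\le2^p\int G_m\,d\nu$. The right hand side tends to $0$ as
$m\rightarrow+\infty$. \hfill$\square$

\medskip

\noindent{\bf Remark:} For $p=2$ and slowly varying weights, this is noted in
\cite{C} when $T$ acts on $L^2(\nu)$ as an isometry or a normal operator. That
restriction came from the spectral theorem, and it is not needed.

\section{Application to the LIL and the quenched CLT}

Let $\theta$ be an ergodic measure preserving transformation of a probability
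space $(\Omega,\mathcal F,\P)$, and let $Y,D\in L^2(\P)$ be real. Write
$S_n:=\sum_{k=1}^nY\circ\theta^k$ and $M_n:=\sum_{k=1}^nD\circ\theta^k$, and
assume that $\{M_n\}$ is a centered martingale. Put $R_n:=S_n-M_n$.

\begin{prop}\label{app}
\
\begin{itemize}
\item[(i)] If $\sum_{n\ge3}\log n\,\|R_n\|_2^2/n^2<+\infty$, then
$$
\limsup_{n\rightarrow+\infty}\frac{S_n}{\sqrt{2n\log\log n}}=\|D\|_2
\qquad\mbox{$\P$-a.s.}
$$
\item[(ii)] Let $\P=\int\P_x\,\pi(dx)$ be the law of a stationary Markov chain
with invariant distribution $\pi$, where $\P_x$ is the law of the chain started
at $x$. If $\sum_{n\ge1}\|R_n\|_2/n^{3/2}<+\infty$, then, for $\pi$-a.e. $x$,
$\max_{k\le n}|R_k|=o(\sqrt n)$ $\P_x$-a.s. In particular, the quenched CLT and
invariance principle pass from $\{M_n\}$ to $\{S_n\}$.
\end{itemize}
\end{prop}
\noindent{\bf Proof:}\\
The $R_n$ are the ergodic sums of $Y-D$. By Stout's theorem \cite{St}, the
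conclusion of $(i)$ holds with $M_n$ in place of $S_n$. The difference is
negligible by Corollary \ref{cor2} $(ii)$. For $(ii)$, Corollary \ref{cor1} gives
$\max_{k\le n}|R_k|=o(\sqrt n)$ outside a $\P$-null set. Such a set is
$\P_x$-null for $\pi$-a.e. $x$. \hfill$\square$

\medskip

\noindent{\bf Remark:} This deduction is the one made in \cite{C}. The limit
theorems there come from combining it with $L^2$ estimates of $R_n$, which are a
separate matter that we do not revisit. Both limit theorems have since been
proved under the Maxwell-Woodroofe condition, through maximal inequalities, in
\cite{CM} and \cite{C3}.

\section{Comparison with dyadic chaining}

We return to the setting of section 3. Wu \cite{Wu} obtains
$U_n=o(\sqrt n)$ a.e., in a quantitative form, when
$\sum_j(2^{-j/2}\|U_{2^j}\|_2)^{2/3}<+\infty$. This condition implies
\eqref{l1}. Indeed, the binary expansion of $n$ gives
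$\|U_n\|_2\le\sum_{2^j\le n}\|U_{2^j}\|_2$, whence
$$
\sum_{n\ge1}\frac{\|U_n\|_2}{n^{3/2}}
\le3\sum_{j\ge0}\frac{\|U_{2^j}\|_2}{2^{j/2}}.
$$
So, once arbitrary weights are allowed, the almost everywhere statement of Wu is
a case of Theorem \ref{main}.

The closest earlier argument that we know is Proposition 4.1 of \cite{C3}. It
combines a pathwise dyadic decomposition with the maximal ergodic theorem for
each of the transformations $\theta^{2^j}$. That method is suited to conditions
such as \eqref{l1}, which correspond to bounded $b^*$, and we do not present
Corollary \ref{cor1} as new. Under \eqref{hyp} with $b^*$ unbounded, it would
require summing infinitely many maximal functions in weak $L^1$, where the
triangle inequality fails. In Lemma \ref{lem}, every increment of every length
takes part. This is why all the scales can be summed first, in $L^1$, into a
single function to which the ergodic theorem for $\theta$ is applied.

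\end{document}
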